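\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amsmath,amssymb,booktabs,tabularx}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\haf}{\operatorname{haf}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}
\title{Shifted Anticoncentration for Real Gram Hafnians\\
by Plane Rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

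\begin{abstract}
We give a short proof of Zhao's shifted anticoncentration theorem for the
hafnian of a real Gaussian Gram matrix, with the same range of row dimensions
and the same explicit coefficient. The proof rests on one identity. If a
symmetric bilinear form is evaluated at two independent, identically
distributed centered Gaussian vectors, each shifted along a common direction,
then the modulus of its characteristic function depends on the two shifts only
through the sum of their squares. The identity follows from two plane rotations
and a complex conjugation. It gives a recursion for the characteristic function
of the hafnian, and integrating the recursion bounds the density. The argument
uses no cofactor vectors, matrix Gaussian integrals, H\"older interpolation, or
Laplace transforms.
\end{abstract}

\section{Introduction}

A random variable is anticoncentrated when no short interval carries much of
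its mass. For permanents and hafnians of Gaussian matrices, the question arises
in boson sampling \cite{AA} and Gaussian boson sampling \cite{Hamilton}. Output
probabilities in these models are proportional to squared moduli of the two
polynomials, and a lower tail bound is needed to turn additive estimates of the
probabilities into relative ones.

The corresponding question for determinants and Pfaffians is easy. Rotations
reduce a Gaussian matrix to triangular form, or a skew symmetric one to
tridiagonal form \cite{DF}, without changing the polynomial, which then factors
into independent variables. Permanents and hafnians are not preserved by these
rotations. The general inequality of Carbery and Wright \cite{CW} does apply,
but it gives only the power $1/d$ of the interval radius in degree $d$.

Koehler and Leung \cite{KL} overcame this difficulty for the permanent by
compressing the characteristic function of the cofactor vector onto one
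coordinate. Zhao \cite{Zhao} adapted their method to real Gaussian Gram
hafnians and obtained a bound that is linear in the radius and uniform in the
center. Pant \cite{Pant} treated complex symmetric Gaussian hafnians, and Zhao
\cite{ZhaoComplex} treated the complex symmetric and complex Gram models. All
four proofs follow one route. They derive a geometric interpolation formula
from a matrix Gaussian integral, average it by H\"older's inequality, and
transfer the resulting Fourier bound to the Laplace transform of a conditional
variance. An inverse moment of that variance then controls the density.

We prove the main theorem of \cite{Zhao} in full without these steps.

The Gram hafnian is a \emph{symmetric} multilinear form in its columns. With
all but two columns fixed it is therefore a symmetric bilinear form, which
polarizes into a difference of two independent quadratic terms. Replacing the
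difference by a sum conjugates one factor of the characteristic function, so
the modulus does not change. The sum is invariant under rotations of the two
columns. Thus a rotation that would preserve a determinant costs only a phase
here, and we can use it to clear a row one entry at a time. The characteristic
function of the hafnian is positive, so the resulting recursion can be
integrated as it stands.

Coordinate compression is the idea of \cite[Proposition~3.5]{KL}. Its form for
Gram hafnians, and the deletion of a row that follows it, are due to
\cite[Proposition~5.3 and Lemma~5.4]{Zhao}. A rotation through $\pi/4$ also
appears in \cite[Lemma~3.2]{KL}, where it mixes a Gaussian pair with an
independent copy as one step toward the interpolation formula. The rotation
invariance of a sum of Gaussian quadratic terms is the classical reason why a
noncentral chi-square law has only one noncentrality parameter. Our
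contribution is to combine this invariance with the symmetry of the form, which
makes interpolation unnecessary, and to run the induction on the characteristic
function itself.

Section~\ref{sec:results} states the results. The rotation identity, the
recursion, and the density bound occupy
Sections~\ref{sec:rotation}--\ref{sec:density}, and Section~\ref{sec:constant}
estimates the coefficient. Section~\ref{sec:symmetric} recovers the symmetric
Gaussian limit. No result of the four papers above is assumed.

\section{Main results}
\label{sec:results}

For vectors $v_1,\ldots,v_{2n}$ in a real Euclidean space, the hafnian of their
Gram matrix is
\[
 h(v_1,\ldots,v_{2n})
 :=\sum_{\mathfrak m}\prod_{\{i,j\}\in\mathfrak m}\langle v_i,v_j\rangle,
\]
where $\mathfrak m$ runs over the perfect matchings of $\{1,\ldots,2n\}$. This
function is linear in each argument, because a matching uses each index once.
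It is unchanged when the arguments are permuted, and when one orthogonal map is
applied to all of them.

Let $x_1,\ldots,x_{2n}$ be independent standard Gaussian columns in $\R^k$, and
put
\[
 H_{k,n}:=h(x_1,\ldots,x_{2n}),\qquad
 \sigma_{k,n}:=(\E H_{k,n}^2)^{1/2}.
\]
We write $\chi_d$ for a variable distributed as the length of a standard
Gaussian vector in $\R^d$. Its moments are
\begin{equation}
 \E\chi_d^{\,p}=2^{p/2}\,\frac{\Gamma((d+p)/2)}{\Gamma(d/2)},\qquad p>-d.
 \label{eq:chi}
\end{equation}
In particular $\gamma_d:=\E\chi_d^{-1}$ is finite for $d\ge2$. For $k\ge n+1$
set
\begin{equation}
 B_{k,n}:=\sqrt{\frac2\pi}\,\sigma_{k,n}
 \prod_{q=0}^{n-1}\gamma_{k-q}\prod_{r=2}^{n}\gamma_{2r-1},
 \label{eq:B}
\end{equation}
an empty product being $1$. This is the coefficient $B^{\R}_{k,n}$ of
\cite{Zhao}.

\begin{theorem}[Density and shifted anticoncentration; {\cite[Theorem~2.1]{Zhao}}]
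\label{thm:main}
Suppose that $n\ge1$ and $k\ge n+1$. Then
\begin{equation}
 \sigma_{k,n}^2=(2n-1)!!\prod_{q=0}^{n-1}(k+2q)>0,
 \label{eq:rms}
\end{equation}
and $H_{k,n}$ has a bounded continuous density $f_{k,n}$ with
\begin{equation}
 \sup_{z\in\R}f_{k,n}(z)=f_{k,n}(0)\le\frac{B_{k,n}}{2\sigma_{k,n}}.
 \label{eq:density}
\end{equation}
For all $z\in\R$ and $\varepsilon\ge0$,
\begin{equation}
 \Pp\{\abs{H_{k,n}-z}\le\varepsilon\sigma_{k,n}\}
 \le\min\{1,B_{k,n}\varepsilon\}.
 \label{eq:small-ball}
\end{equation}
When $k\ge n+2$, the coefficient satisfies
\begin{equation}
 B_{k,n}\le\frac2{\sqrt\pi}\,n^{3/8}
 \exp\left\{\frac{3n^2+n}{4(k-n-1)}\right\}.
 \label{eq:elementary}
\end{equation}
\end{theorem}

Section~\ref{sec:density} proves \eqref{eq:rms}--\eqref{eq:small-ball}, and
Section~\ref{sec:constant} proves \eqref{eq:elementary}. We also recover the
two consequences drawn in \cite{Zhao}.

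\begin{corollary}[Polynomial radii; {\cite[Corollary~2.2]{Zhao}}]
\label{cor:polynomial}
Let $A,D>0$ and $\alpha>A+3D/4+3/8$. If the positive integers $k_n$ eventually
satisfy $n^2/k_n\le D\log n$, then for all large $n$
\[
 \sup_{z\in\R}\Pp\{\abs{H_{k_n,n}-z}\le n^{-\alpha}\sigma_{k_n,n}\}\le n^{-A}.
\]
\end{corollary}

For the second, let $H_n$ be the hafnian of a symmetric $2n\times2n$ matrix
whose entries above the diagonal are independent standard Gaussians, and set
\begin{equation}
 \widehat H_n:=\frac{H_n}{\sqrt{(2n-1)!!}},\qquad
 b_n:=\sqrt{\frac2\pi}\sqrt{(2n-1)!!}\,\prod_{r=2}^n\gamma_{2r-1}.
 \label{eq:bn}
\end{equation}

\begin{corollary}[The symmetric model; {\cite[Theorem~2.3]{Zhao}}]
\label{cor:symmetric}
For fixed $n\ge1$ and $k\to\infty$,
\[
 k^{-n/2}H_{k,n}\Rightarrow H_n,\qquad
 k^{-n}\sigma_{k,n}^2\to\E H_n^2=(2n-1)!!,\qquad
 B_{k,n}\to b_n.
\]
The variable $\widehat H_n$ has a continuous even density, which attains its
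maximum at zero and is bounded by $b_n/2\le n^{3/8}/\sqrt\pi$. Hence
$\Pp\{\abs{\widehat H_n-z}\le\varepsilon\}\le\min\{1,b_n\varepsilon\}$ for all
$z\in\R$ and $\varepsilon\ge0$.
\end{corollary}

\section{Plane rotations and coordinate compression}
\label{sec:rotation}

In this section $e\in\R^k$ is a fixed vector, and $w_1,w_2,\ldots$ are
independent centered Gaussian vectors in $\R^k$ with a common covariance
matrix, which may be singular. All forms are real.

\begin{lemma}[Rotation identity]
\label{lem:rotation}
Let $Q$ be a symmetric bilinear form on $\R^k$, and put
\[
 F(s_1,s_2):=\E\exp\{iQ(w_1+s_1e,\;w_2+s_2e)\},\qquad s_1,s_2\in\R.
\]
Then
\[
 \abs{F(s_1,s_2)}=F\Bigl(\sqrt{s_1^2+s_2^2},\,0\Bigr).
\]
\end{lemma}

\begin{proof}
Write $a_j=w_j+s_je$ and $q(a)=\frac12Q(a,a)$. A plane rotation
\[
 (a_1,a_2)\longmapsto
 (a_1\cos\theta+a_2\sin\theta,\;-a_1\sin\theta+a_2\cos\theta)
\]
leaves $q(a_1)+q(a_2)$ unchanged. It also preserves the joint law of
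$(w_1,w_2)$. The rotated pair therefore has the same law as the pair built from
the rotated shifts $(s_1,s_2)$; in particular its two members are independent.

Take $\theta=\pi/4$, so that the rotated pair is $u=(a_1+a_2)/\sqrt2$ and
$v=(a_2-a_1)/\sqrt2$. Since $Q$ is symmetric, $Q(a_1,a_2)=q(u)-q(v)$. By
independence and complex conjugation,
\[
 \abs{F(s_1,s_2)}
 =\bigl|\E e^{iq(u)}\bigr|\,\bigl|\E e^{-iq(v)}\bigr|
 =\bigl|\E e^{iq(u)}\bigr|\,\bigl|\E e^{iq(v)}\bigr|
 =\bigl|\E e^{i(q(u)+q(v))}\bigr|
 =\bigl|\E e^{i(q(a_1)+q(a_2))}\bigr|.
\]
By the first paragraph, the last expression does not change when $(s_1,s_2)$
is rotated. Hence $\abs{F(s_1,s_2)}=\abs{F(\rho,0)}$ with
$\rho=(s_1^2+s_2^2)^{1/2}$. Finally $F(\rho,0)>0$, because conditionally on
$w_1$ the variable $Q(w_1+\rho e,w_2)$ is a centered Gaussian.
\end{proof}

\begin{remark}[The phase]
If $Q$ is alternating, as for a determinant, then $Q(a_1,a_2)$ is itself
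rotation invariant and no modulus is needed. For symmetric forms it is needed:
with $k=1$, $e=1$, standard $w_j$, and $Q(a_1,a_2)=a_1a_2$, one finds
$F(s_1,s_2)=2^{-1/2}\exp\{-(s_1^2+s_2^2)/4+is_1s_2/2\}$.
\end{remark}

\begin{proposition}[Compression]
\label{prop:compression}
Let $m\ge2$, let $T$ be a symmetric $m$-linear form on $\R^k$, and put
\[
 \Psi(y):=\E\exp\{iT(w_1+y_1e,\ldots,w_m+y_me)\},\qquad y\in\R^m.
\]
Then $\abs{\Psi(y)}\le\Psi(\norm y,0,\ldots,0)$.
\end{proposition}

\begin{proof}
Fix $j\ge2$, and let $y'$ be obtained from $y$ by replacing $(y_1,y_j)$ with
$((y_1^2+y_j^2)^{1/2},0)$. Given the vectors $w_l$ with $l\ne1,j$, the form $T$
is symmetric and bilinear in its arguments $1$ and $j$. Let $F$ be the
corresponding function from Lemma~\ref{lem:rotation}. Averaging over these
$w_l$ gives
\[
 \abs{\Psi(y)}\le\E\abs{F(y_1,y_j)}
 =\E F\Bigl(\sqrt{y_1^2+y_j^2},\,0\Bigr)=\Psi(y').
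\]
Apply this for $j=2,\ldots,m$ in turn.
\end{proof}

\section{Row deletion and the Fourier recursion}
\label{sec:recursion}

Let $\varphi_{k,n}(t):=\E e^{itH_{k,n}}$. Given $x_1,\ldots,x_{2n-1}$, the
hafnian is a linear function of $x_{2n}$ and so is a centered Gaussian,
possibly degenerate. Thus $\varphi_{k,n}(t)>0$ for every real $t$.

\begin{proposition}[Fourier recursion]
\label{prop:recursion}
Let $n,k\ge2$, and let $\chi_k$ and $\chi_{2n-1}$ be independent. For every
$t\in\R$,
\begin{equation}
 \varphi_{k,n}(t)\le\E\,\varphi_{k-1,n-1}(t\,\chi_k\,\chi_{2n-1}).
 \label{eq:recursion}
\end{equation}
\end{proposition}

\begin{proof}
Put $m=2n-1$ and $R=\norm{x_{2n}}$, and fix a unit vector $e\in\R^k$. Condition
on $x_{2n}$, and apply to all columns an orthogonal map that sends $x_{2n}$ to
$Re$. This changes neither the hafnian nor the conditional law of
$x_1,\ldots,x_m$, so
\[
 H_{k,n}\overset{\mathrm d}=R\,h(x_1,\ldots,x_m,e).
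\]
Write $x_j=w_j+y_je$ with $w_j\perp e$. Then $R$, $y=(y_1,\ldots,y_m)$, and
$w_1,\ldots,w_m$ are independent. The $w_j$ are standard Gaussian in
$e^\perp\cong\R^{k-1}$, while $R\sim\chi_k$ and $\norm y\sim\chi_m$.

For fixed $R$ and $y$, apply Proposition~\ref{prop:compression} to the
symmetric form $T=tR\,h(\,\cdot\,,\ldots,\,\cdot\,,e)$. Averaging over $R$ and
$y$ yields
\[
 \varphi_{k,n}(t)\le
 \E\exp\{itR\,h(w_1+\norm y e,\,w_2,\ldots,w_m,\,e)\}.
\]
Since $e$ is orthogonal to every $w_j$, a matching contributes to this hafnian
only if it pairs the last argument with the first. Therefore
\[
 h(w_1+\norm y e,\,w_2,\ldots,w_m,\,e)=\norm y\,h(w_2,\ldots,w_m).
\]
The variable $h(w_2,\ldots,w_m)$ has the law of $H_{k-1,n-1}$ and is
independent of $(R,y)$. This proves \eqref{eq:recursion}.
\end{proof}

\section{Density and second moment}
\label{sec:density}

\subsection{Integration of the recursion}

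Put $I_{k,n}:=\int_\R\varphi_{k,n}(t)\dd t\in(0,\infty]$. Integrate
\eqref{eq:recursion} over $t$. The integrands are positive, so Tonelli's
theorem and a change of scale give
\[
 I_{k,n}\le\E\bigl[(\chi_k\chi_{2n-1})^{-1}\bigr]\,I_{k-1,n-1}
 =\gamma_k\,\gamma_{2n-1}\,I_{k-1,n-1}.
\]
At order one, $H_{d,1}=\langle x_1,x_2\rangle$ and
$\varphi_{d,1}(t)=\E e^{-t^2\chi_d^2/2}$, whence
$I_{d,1}=\sqrt{2\pi}\,\gamma_d$ for $d\ge2$. If $k\ge n+1$, the iteration ends
at $d=k-n+1\ge2$, and we obtain
\begin{equation}
 I_{k,n}\le\sqrt{2\pi}\prod_{q=0}^{n-1}\gamma_{k-q}\prod_{r=2}^n\gamma_{2r-1}
 =\frac{\pi B_{k,n}}{\sigma_{k,n}}<\infty.
 \label{eq:integral}
\end{equation}
Here $\sigma_{k,n}>0$ by the independent calculation in
Section~\ref{sec:moment}.

A law with an integrable characteristic function has a bounded continuous
density, given by Fourier inversion \cite[Section~XV.3]{Feller}. Since
$\varphi_{k,n}$ is positive,
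\begin{equation}
 f_{k,n}(z)=\frac1{2\pi}\int_\R e^{-itz}\varphi_{k,n}(t)\dd t
 \le\frac{I_{k,n}}{2\pi}=f_{k,n}(0).
 \label{eq:inversion}
\end{equation}
With \eqref{eq:integral}, this proves \eqref{eq:density}. Integrating the
density over an interval of length $2\varepsilon\sigma_{k,n}$ proves
\eqref{eq:small-ball}.

\subsection{The second moment}
\label{sec:moment}

We repeat the calculation of \cite[Section~7.2]{Zhao}, which adapts
\cite{ZhaoMoments}; the complex version of the formula is due to Ehrenberg et
al.\ \cite{Ehrenberg}. Wick's formula \cite{Isserlis} states that
$h(v_1,\ldots,v_{2n})=\E\prod_{j}\langle g,v_j\rangle$ for fixed vectors
$v_j\in\R^k$ and a standard Gaussian $g\in\R^k$. Use it with two independent
copies $g,g'$, independent of the columns, and then integrate the columns
first:
\[
 \E H_{k,n}^2
 =\E\prod_{j=1}^{2n}\langle g,x_j\rangle\langle g',x_j\rangle
 =\E\langle g,g'\rangle^{2n}
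 =(2n-1)!!\;\E\chi_k^{2n}.
\]
Fubini's theorem applies because the integrand is a polynomial in Gaussian
variables. The last step holds because $\langle g,g'\rangle$ is
$N(0,\norm g^2)$ given $g$. By \eqref{eq:chi},
$\E\chi_k^{2n}=\prod_{q=0}^{n-1}(k+2q)$, which proves \eqref{eq:rms}.

\section{Coefficient bounds and polynomial radii}
\label{sec:constant}

One inequality controls both products in \eqref{eq:B}.

\begin{lemma}[Inverse chi moment]
\label{lem:gamma}
For $d\ge3$,
\[
 \gamma_d^2\le(d-2)^{-3/4}\,d^{-1/4}\le(d-2)^{-1}.
\]
\end{lemma}

\begin{proof}
Let $L(p)=\log\E\chi_d^{\,p}$ for $-2\le p\le2$. By \eqref{eq:chi},
$L(-2)=-\log(d-2)$, $L(0)=0$, and $L(2)=\log d$. Moreover $L'''<0$, because
$(\log\Gamma)'''(x)=-2\sum_{j\ge0}(x+j)^{-3}$ for $x>0$. Lagrange's
interpolation formula with nodes $-2,0,2$ gives, for some $\xi\in(-2,2)$,
\[
 \log\gamma_d=L(-1)=\tfrac38L(-2)+\tfrac34L(0)-\tfrac18L(2)+\tfrac12L'''(\xi)
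 \le-\tfrac38\log(d-2)-\tfrac18\log d.\qedhere
\]
\end{proof}

By \eqref{eq:B}, \eqref{eq:rms}, and \eqref{eq:bn},
\begin{equation}
 B_{k,n}^2=b_n^2\prod_{q=0}^{n-1}(k+2q)\gamma_{k-q}^2,\qquad
 b_n^2=\frac2\pi\prod_{r=2}^n(2r-1)\gamma_{2r-1}^2.
 \label{eq:factor}
\end{equation}
The first bound in Lemma~\ref{lem:gamma} makes the second product telescope:
\begin{equation}
 b_n^2\le\frac2\pi\prod_{r=2}^n\left(\frac{2r-1}{2r-3}\right)^{3/4}
 =\frac2\pi(2n-1)^{3/4}\le\frac4\pi\,n^{3/4}.
 \label{eq:bn-bound}
\end{equation}
For $k\ge n+2$, the second bound gives, as in \cite[Section~9.2]{Zhao},
\begin{equation}
 \prod_{q=0}^{n-1}(k+2q)\gamma_{k-q}^2
 \le\prod_{q=0}^{n-1}\left(1+\frac{3q+2}{k-n-1}\right)
 \le\exp\left\{\frac{3n^2+n}{2(k-n-1)}\right\}.
 \label{eq:row-bound}
\end{equation}
Inserting these two estimates into \eqref{eq:factor} proves
\eqref{eq:elementary}. The proof of Theorem~\ref{thm:main} is complete.

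\begin{proof}[Proof of Corollary~\ref{cor:polynomial}]
The hypothesis forces $k_n/n\to\infty$. So \eqref{eq:elementary} applies for
large $n$, and the expression in braces there is at most $(3D/4+o(1))\log n$.
Hence $B_{k_n,n}\le n^{3/8+3D/4+o(1)}$. Take $\varepsilon=n^{-\alpha}$ in
\eqref{eq:small-ball}.
\end{proof}

\section{The symmetric limit}
\label{sec:symmetric}

\begin{proof}[Proof of Corollary~\ref{cor:symmetric}]
The vector $(\langle x_i,x_j\rangle)_{i<j}$ is a sum of $k$ independent,
identically distributed centered vectors with identity covariance, one for each
row. The hafnian is a homogeneous polynomial of degree $n$ in this vector, so
the central limit theorem gives $k^{-n/2}H_{k,n}\Rightarrow H_n$. The
$(2n-1)!!$ monomials of $H_n$ are orthonormal. Thus $\E H_n^2=(2n-1)!!$, and by
\eqref{eq:rms} this is the limit of $k^{-n}\sigma_{k,n}^2$. Jensen's inequality
gives $\gamma_d^2\ge1/d$, so the product in \eqref{eq:row-bound} is at least
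$1$ and tends to $1$. Therefore $B_{k,n}\to b_n$.

It follows that the positive functions $\varphi_{k,n}(t/\sigma_{k,n})$ converge
pointwise to the characteristic function of $\widehat H_n$. By
\eqref{eq:integral} their integrals are at most $\pi B_{k,n}$. The limit is
nonnegative, and by Fatou's lemma its integral is at most $\pi b_n$. Inversion
as in \eqref{eq:inversion} gives a continuous even density whose maximum,
attained at zero, is at most $b_n/2$. The remaining claims follow from
\eqref{eq:bn-bound} and integration over an interval.
\end{proof}

\section{Discussion}

Table~\ref{tab:comparison} compares the two proofs of Theorem~\ref{thm:main}.
In the present one, the only inequality used to reach \eqref{eq:recursion} is
$\abs{\E Z}\le\E\abs Z$.

\begin{table}[ht]
\caption{Steps of the proof in \cite{Zhao} and their counterparts here.}
\label{tab:comparison}
\centering
\small
\begin{tabularx}{\linewidth}{@{}>{\raggedright\arraybackslash}X
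 >{\raggedright\arraybackslash}X@{}}
\toprule
In \cite{Zhao} & Here\\
\midrule
Gaussian mixtures, cofactor vector, and almost sure positivity of the
conditional variance (Section~3)
 & Fourier inversion, \eqref{eq:inversion}\\
\addlinespace
Bilinear kernel and its matrix Gaussian integral (Section~4, Appendix~A)
 & Lemma~\ref{lem:rotation}\\
\addlinespace
Matching decomposition for an exposed pair (Section~5.1)
 & Symmetry and multilinearity of $h$\\
\addlinespace
H\"older interpolation and descent through the larger endpoint
(Sections~5.2--5.3)
 & Triangle inequality, Proposition~\ref{prop:compression}\\
\addlinespace
Fourier to Laplace comparison and Mellin integral (Section~6)
 & One integration in $t$, \eqref{eq:integral}\\
\addlinespace
Monotone gamma ratios and log convexity (Section~9.1)
 & Lemma~\ref{lem:gamma}\\
\bottomrule
\end{tabularx}
\end{table}

Proposition~\ref{prop:compression} is not specific to hafnians. The permanent
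of a real Gaussian $n\times n$ matrix is a symmetric form in its columns, and
its characteristic function $\psi_n$ is positive. Taking $e$ to be the first
basis vector gives $\psi_n(t)\le\E\psi_{n-1}(t\chi_n)$ for $n\ge2$. Integration
then bounds its density by $(2\pi)^{-1/2}\prod_{j=2}^n\gamma_j$, which is the
real estimate of \cite{KL}.

The interpolation formula of \cite{KL} remains the more general tool, since it
does not require the bilinear form to be symmetric. Like the proof in
\cite{Zhao}, ours loses one row at each step, and so it does not decide whether
the density is bounded when $k\le n$.

\end{document}
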